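# Tame almost automorphic extensions: a dimension dichotomy and sharp existence theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann and Kwietniak constructed tame non-null almost automorphic extensions of minimal equicontinuous systems $(T,G)$ under a freeness hypothesis. They obtained subshifts when $T$ is a Cantor set or an irrational circle rotation. We prove that, for countable $G$, such a subshift exists if and only if $T$ is finite-dimensional. In particular, the eigenvalue group of a minimal tame $\mathbb Z$-subshift has finite rank. We also prescribe the maximal lengths of IT- and IN-tuples, and obtain minimal tame subshifts of arbitrarily large countable rank. Finally, we remove the freeness hypothesis except for uncountable groups acting on Cantor sets, and show that it cannot be removed there. This answers a question of Fuhrmann and Kwietniak.

## 1. Introduction

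Throughout, $G$ is a discrete group acting minimally by isometries on an infinite compact metric space $(T,\rho)$, and $\mu$ is the invariant probability measure. An *almost automorphic extension* of $T$ is a minimal compact Hausdorff $G$-system $X$ with a factor map $\pi:X\to T$ that has a one-point fibre. The points in one-point fibres are then dense in $X$, and $T$ is the maximal equicontinuous factor of $X$. The extension is *regular* if $\mu$-almost every fibre is a point.

A *subshift* is a closed invariant subset of $A^G$, with $A$ finite and $(hx)_g=x_{gh}$. We write $[a]=\{x:x_e=a\}$.

A set $J\subset G$ is an *independence set* for subsets $E_1,\dots,E_k$ of $X$ if $\bigcap_{g\in F}g^{-1}E_{w(g)}\ne\emptyset$ for every finite $F\subset J$ and every $w:F\to\{1,\dots,k\}$. A tuple of points is an *IN-tuple* if every tuple of neighbourhoods has arbitrarily large finite independence sets. It is an *IT-tuple* if every tuple of neighbourhoods has an infinite one.

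Let $\mathrm{IN}(X)$ and $\mathrm{IT}(X)$ be the suprema of the lengths of such tuples with distinct entries, with value $1$ if there is no such pair. Then $X$ is *null* iff $\mathrm{IN}(X)=1$, and *tame* iff $\mathrm{IT}(X)=1$ [KL]. For countable $G$ and metrizable $X$, the maximal sequence entropy is $\log \mathrm{IN}(X)$ [HY].

### Previous results

Kerr and Li [KL] constructed a tame non-null Toeplitz shift. The general existence theorem is due to Fuhrmann and Kwietniak. Say that $G$ acts *locally almost freely* at $\theta$ if the elements fixing $\theta$ have only finitely many germs at $\theta$.

> **Theorem** [FK, Theorem 3.6]. If $T$ has at least two orbits and $G$ acts locally almost freely at some point, then $T$ has a tame non-null almost automorphic extension.

Their extension uses the alphabet $[0,1]$. They obtain tame non-null *subshifts* over Cantor sets and irrational circle rotations. For countable $G$ they obtain *non-tame* regular subshifts over every $T$. They ask whether some system with more than one orbit has the property that all its tame almost automorphic extensions are null [FK, Remark 3.8].

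Later work characterizes tameness for Toeplitz shifts of finite rank [FKY] and for constant-length substitutions [GK]. Improving on [GLM], Liu [L] constructed, for groups that are virtually $\mathbb Z^r$, free minimal uniquely ergodic subshifts with $\mathrm{IT}=\mathrm{IN}=n$ for each $n\geq2$. Codenotti [C] realized every countable ordinal as the Glasner–Megrelishvili $\beta$-rank [GM] of a tame system. His infinite examples are countable spaces, and so are not minimal. We recall this rank in Section 4.

### New results

**Theorem A.** For countable $G$, the following are equivalent.

1. $T$ has finite covering dimension.
2. Some tame subshift is an almost automorphic extension of $T$.
3. Some tame non-null subshift of $\{0,1\}^G$ is a regular almost automorphic extension of $T$.

The implication (2)⇒(1) holds for every group $G$.

**Corollary.** If $G$ is countable and amenable, every minimal equicontinuous factor of a tame $G$-subshift is finite-dimensional. In particular, the group of continuous eigenvalues of a minimal tame $\mathbb Z$-subshift has finite rank, and no tame subshift factors onto a minimal rotation of $(\mathbb R/\mathbb Z)^{\mathbb N}$.

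**Theorem B.** Let $G$ be countable, and let $1\le t\le n$ be integers with $n\ge2$.

(a) $T$ has a regular metrizable almost automorphic extension $X$ with $\mathrm{IT}(X)=t$ and $\mathrm{IN}(X)=n$.

(b) If $\dim T<\infty$, then $X$ can be chosen to be a subshift on $n$ symbols.

(c) If moreover $t=1$, its $\beta$-rank can be made larger than any given countable ordinal.

Regular extensions are uniquely ergodic. So the case $t=n$, applied to a free odometer, extends Liu's realization to all countably infinite residually finite groups.

**Theorem C.** Let $G$ be arbitrary, and suppose that $T$ has at least two orbits.

(a) Suppose that $T$ is not a Cantor set, or that $G$ is countable, or that $G$ acts locally almost freely at some point. Then $T$ has a tame almost automorphic extension with $\mathrm{IN}(X)=\infty$. It is one-to-one outside a single orbit of $T$, hence regular if that orbit is null.

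(b) There is a minimal isometric action on the Cantor set, with all orbits countable, such that every tame almost automorphic extension is null.

Part (b) answers the question in [FK].

The main new argument is the obstruction (2)⇒(1) in Theorem A. The constructions use the semicocycle method of [DD, FK], and the idea from [FK] of controlling how often an orbit meets the singular set.

## 2. Preliminaries

We use the following facts from [KL, Propositions 5.4 and 6.4]. If closed sets $E_1,\dots,E_k$ have arbitrarily large finite independence sets, then $E_1\times\dots\times E_k$ contains an IN-tuple. If they have an infinite one, it contains an IT-tuple. Both kinds of tuples are preserved by $G$ and by factor maps. Since equicontinuous systems are null, every IN-tuple of an extension of $T$ lies in one fibre.

Let $K$ be the closure of the image of $G$ in the isometry group of $T$. It is a compact metrizable group acting transitively, and the orbit maps $\xi\mapsto\xi y$ are open. The space $T$ is perfect. The measure $\mu$ is the image of Haar measure, and it is ergodic, nonatomic and fully supported.

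Fix closed normal subgroups $K_1\supset K_2\supset\cdots$ with trivial intersection and Lie quotients $K/K_k$. Let $N_k$ be the identity component of $K_k$. It is normal in $K$, and the diameters of its orbits tend to zero uniformly as $k\to\infty$. Each factor $T_k=K_k\backslash T$ is a compact homogeneous manifold, so it embeds equivariantly in a finite-dimensional orthogonal representation of $K$ [M].

We need two standard facts [HM]:

- One-parameter subgroups lift along surjections of compact groups.
- The union of the one-parameter subgroups of a compact connected group is dense.

Also, a closed subsemigroup of a compact group is a subgroup. In particular, the stabilizer in $K$ of an open or closed subset of $T$ is closed.

**Lemma 2.1.** The following are equivalent.

(i) $\dim T<\infty$.

(ii) Some $N_k$ is trivial.

(iii) There are an orthogonal representation of $K$ on some $\mathbb R^d$ and a continuous equivariant map $\Phi:T\to\mathbb R^d$ with zero-dimensional fibres.

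*Proof.* Assume (i) and put $d_k=\dim T_k$. Choose one-parameter subgroups of $K/K_k$ whose velocities at the image of a point $y$ form a basis of the tangent space of $T_k$. Lift them to $\gamma_1,\dots,\gamma_{d_k}$ in $K$. The map $(s_i)\mapsto\gamma_1(s_1)\cdots\gamma_{d_k}(s_{d_k})y$ embeds a small cube in $T$, so $d_k\le\dim T$.

The nondecreasing sequence $d_k$ is therefore constant from some $k_0$ on. For $k\ge k_0$ the fibres of $T_k\to T_{k_0}$ are finite. The connected group $N_{k_0}$ preserves these fibres, so it acts trivially on every $T_k$, and hence on $T$. This gives (ii).

If $N_k$ is trivial, then $K_k$ is profinite and its orbits are zero-dimensional. Composing $T\to T_k$ with an equivariant embedding gives (iii). Finally, (iii) gives $\dim T\le d$ by Hurewicz's theorem on dimension-lowering maps. ∎

The next criterion is in the spirit of [FGJO].

**Lemma 2.2.** Let $\pi:X\to T$ be a factor map. Let $E_1,\dots,E_k\subset X$ be disjoint, with $k\ge2$, and let $U_j\subset T$ be open with $\pi^{-1}U_j\subset E_j$. Let $C\subset T$ be nonempty. Suppose that, for any finitely many nonempty relatively open sets $O_l\subset C$, there is $\xi\in K$ such that every $\xi O_l$ meets every $U_j$. Then $(E_1,\dots,E_k)$ has an infinite independence set.

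*Proof.* The condition on $\xi$ is open, so we may take $\xi\in G$. Having chosen $g_1,\dots,g_r$, apply the hypothesis to the nonempty sets $C\cap\bigcap_{i\le r}g_i^{-1}U_{w_i}$, for $w\in\{1,\dots,k\}^r$, to obtain $g_{r+1}$. ∎

## 3. Tameness forces finite dimension

In this section $G$ is arbitrary.

**Proposition 3.1.** Let $\pi:X\to T$ be a tame almost automorphic extension, and let $E\subset X$ be clopen. Then $\pi(E)$ is $N_k$-invariant for some $k$.

Put $E_1=E$ and $E_0=X\setminus E$, and define
$$U_j=\{y:\pi^{-1}y\subset E_j\},\qquad B=T\setminus(U_0\cup U_1).$$
The sets $U_j$ are open and disjoint. Since the points in one-point fibres are dense in $X$,
$$\overline{U_j}=\pi(E_j)=T\setminus U_{1-j}=U_j\cup B. \tag{1}$$
By tameness, $(E_0,E_1)$ has no infinite independence set.

The plan is as follows. If the proposition fails, then for each $k$ we find a piece of $B$ that is invariant under some $N_m$, but is crossed at isolated points by an open family of curves lying in $N_k$-orbits. Translates of infinitely many such pieces turn out to be independent.

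### Averaging

The first lemma is essentially the regularity theorem of [FGJO]. We include a short proof.

**Lemma 3.2.** $\mu(B)=0$.

*Proof.* Otherwise let $C$ be the support of $\mu|_B$, and let $O_1,\dots,O_r$ be nonempty relatively open subsets of $C$. The set
$$\Omega=\{\xi\in K:\mu(\xi O_l\cap B)>0\text{ for all }l\}$$
is an open neighbourhood of the identity. By (1) and the openness of orbit maps, each open set $\{\xi\in\Omega:\xi O_l\cap U_j\ne\emptyset\}$ is dense in $\Omega$. These finitely many sets therefore intersect, and Lemma 2.2 contradicts tameness. ∎

For a probability measure $\lambda$ on $K$ with bounded Haar density, put
$$u_\lambda(y)=\lambda\{\eta:\eta y\in U_1\}.$$
Let $\mathcal R$ be the closure of these functions in $[0,1]^T$. It is compact and invariant under precomposition by $K$.

**Lemma 3.3.** Every function in $\mathcal R$ is of Baire class one.

*Proof.* We use three classical results.

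- A sequence of sets has either a Boolean independent subsequence or a subsequence whose indicators converge pointwise [R1].
- Call a subset of a Banach space *weakly precompact* if every sequence in it has a weakly Cauchy subsequence. The closed convex hull of a weakly precompact set is weakly precompact (Stegall; see [R2, p. 377], and compare [BFT]).
- If every sequence in a uniformly bounded family of continuous functions on a Polish space has a pointwise convergent subsequence, then the pointwise closure of the family consists of Baire class one functions [R2, BFT].

By the first result, tameness and dominated convergence, $\{1_E\circ g:g\in G\}$ is weakly precompact in $C(X)$. By the other two, it suffices to show that each $u_\lambda\circ\pi$ lies in the norm-closed convex hull of this set. This also shows that $u_\lambda$ is continuous.

Let $M$ bound the density of $\lambda$, and let $\varepsilon>0$. By Lemma 3.2 there are continuous functions on $T$ with
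$$\varphi_-\le1_{U_1}\le1_{\overline{U_1}}\le\varphi_+,\qquad \int(\varphi_+-\varphi_-)\,d\mu<\varepsilon/M.$$
Then $\varphi_-\circ\pi\le1_E\le\varphi_+\circ\pi$, and $\int(\varphi_+-\varphi_-)(\eta y)\,d\lambda(\eta)<\varepsilon$ for all $y$.

The functions $\eta\mapsto\varphi_\pm(\eta y)$, for $y\in T$, are equicontinuous, and $G$ is dense in $K$. So there is a finitely supported probability measure $\lambda'$ on $G$ that integrates each of them to within $\varepsilon$ of its $\lambda$-integral. It follows that
$$\Big|u_\lambda(\pi x)-\int1_E(gx)\,d\lambda'(g)\Big|<3\varepsilon\qquad\text{for all }x\in X.\qquad∎$$

### Crossing the boundary

Let $\gamma$ be a one-parameter subgroup of $K$, and write $\bar\gamma(t)=\gamma(-t)$. Call $z\in B$ a *$\gamma$-entry point of colour $j$* if $\gamma(t)z\in U_j$ for all sufficiently small $t>0$. We make two observations.

**(E1)** Let $(a,b)$ be a component of $\{t:\gamma(t)y\in U_j\}$. If $a$ is finite, then $\gamma(a)y$ is a $\gamma$-entry point of colour $j$. If $b$ is finite, then $\gamma(b)y$ is a $\bar\gamma$-entry point of colour $j$.

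**(E2)** Every neighbourhood of a $\gamma$- or $\bar\gamma$-entry point contains an arc $\gamma([0,\ell])y$ with one endpoint in $U_0$ and the other in $U_1$.

For (E2), take a short arc from the entry point into $U_j$, and use (1) to perturb its initial point into $U_{1-j}$.

**Lemma 3.4.** Suppose that an open set $V$ contains a $\gamma$-entry point. Then there is a nonempty open set $O\subset T$ with the following property. For every $y\in O$, some point of $V\cap\gamma(\mathbb R)y$ is a $\gamma$-entry point of one colour and a $\bar\gamma$-entry point of the other colour.

*Proof.* Let $\lambda_i$ be normalized Haar measure on $\{\eta:\sup_y\rho(\eta y,y)<1/i\}$. This measure is invariant under conjugation. Taking pointwise limits along a free ultrafilter, define
$$u=\lim_i u_{\lambda_i},\qquad u^\pm=\lim_i u\circ\gamma(\pm1/i).$$
These functions belong to $\mathcal R$, and $u=j$ on $U_j$. Hence $u^+=j$ at $\gamma$-entry points of colour $j$, and $u^-=j$ at $\bar\gamma$-entry points of colour $j$.

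Let $\Lambda$ be the closure of the set of all $\gamma$- and $\bar\gamma$-entry points. By Lemma 3.3 and Baire's theorem, there is an open set $V'\subset V$ meeting $\Lambda$ such that $u^+$ and $u^-$ both have oscillation less than $1/2$ on $V'\cap\Lambda$.

Apply (E2), interchanging $\gamma$ and $\bar\gamma$ if necessary. We obtain $\ell>0$ and a nonempty open set $O$ with
$$O\subset U_0,\qquad\gamma(\ell)O\subset U_1,\qquad\gamma([0,\ell])O\subset V'.$$
For $y\in O$, let $a$ be the first time in $[0,\ell]$ at which $\gamma(t)y\notin U_0$. Let $b$ be the last time in $[0,\ell]$ at which $\gamma(t)y\notin U_1$. Then $0<a\le b<\ell$, and it suffices to prove that $a=b$.

By (E1), the points $\gamma(a)y$ and $\gamma(b)y$ lie in $V'\cap\Lambda$, with $u^-(\gamma(a)y)=0$ and $u^+(\gamma(b)y)=1$. Therefore
$$u^-<\tfrac12<u^+\quad\text{on }V'\cap\Lambda. \tag{2}$$
So in $V'$ all $\gamma$-entry points have colour $1$, and all $\bar\gamma$-entry points have colour $0$. If $\gamma(t)y\in U_j$ for some $t\in(a,b)$, then (E1) would give entry points of both kinds in $V'$ with the same colour $j$. Hence $\gamma([a,b])y\subset B$. Thus, for every $y\in O$, the function $t\mapsto1_{U_1}(\gamma(t)y)$ is nondecreasing on $[0,\ell]$.

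Fix $y\in O$. By conjugation invariance,
$$u_{\lambda_i}(\gamma(t)y)=\lambda_i\{\eta:\gamma(t)\eta y\in U_1\}.$$
For large $i$, we have $\eta y\in O$ for $\lambda_i$-almost all $\eta$, so this expression is nondecreasing in $t\in[0,\ell]$. The same is then true of $u(\gamma(t)y)$. If $a<b$, we obtain $u^+(\gamma(a)y)\le u^-(\gamma(b)y)$, contrary to (2). ∎

**Lemma 3.5.** Suppose that $U_1$ is not $N_k$-invariant. Then there are $m>k$, a one-parameter subgroup $\gamma$ of $N_k$, and an open set $V$ containing a $\gamma$-entry point, such that $V\cap U_0$ and $V\cap U_1$ are $N_m$-invariant.

*Proof.* Let $\Lambda_m$ be the closure of the set of entry points of all one-parameter subgroups of $N_m$. These sets decrease with $m$. By (E1) and the density of one-parameter subgroups in $N_m$, we have:

$(*)$ If $V$ is open, $N_m$-invariant and disjoint from $\Lambda_m$, then $V\cap U_0$ and $V\cap U_1$ are $N_m$-invariant.

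Taking $V=T$ shows that $\Lambda_k\neq\emptyset$. We claim that $\Lambda_m\ne\Lambda_k$ for some $m>k$.

Suppose not, and let $O_1,\dots,O_r$ be nonempty relatively open subsets of $\Lambda_k$. For large $m$ there are $N_m$-invariant open sets $V_l$ with $\emptyset\ne V_l\cap\Lambda_k\subset O_l$. By (1), the sets $V_l\cap U_0$ and $V_l\cap U_1$ have the same stabilizer $L_l$ in $N_m$. Since $V_l$ meets $\Lambda_m$, (E2) shows that $L_l\ne N_m$. A proper closed subgroup of a connected group is nowhere dense. Hence some one-parameter subgroup $\gamma$ of $N_m$ is contained in none of the $L_l$.

For each $l$ and $j$ there is thus a point of $V_l\setminus U_j$ whose $\gamma$-orbit meets $U_j$. It does so at a positive time, since $\gamma([0,\infty))$ is dense in $\overline{\gamma(\mathbb R)}$. By (E1), $V_l$ contains a $\gamma$-entry point of colour $j$, and this point lies in $O_l$. So for all sufficiently small $t>0$, every $\gamma(t)O_l$ meets both $U_0$ and $U_1$. By Lemma 2.2 this contradicts tameness, and the claim follows.

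Consequently some entry point $z$ of a one-parameter subgroup of $N_k$ lies outside some $\Lambda_m$. After increasing $m$, the point $z$ has an $N_m$-invariant open neighbourhood $V$ disjoint from $\Lambda_m$. Now apply $(*)$. ∎

### Proof of Proposition 3.1

Suppose that $U_1$ is invariant under no $N_k$. We recursively construct elements $g_r\in G$, points $y_r\in T$, indices $k_r$, and $N_{k_r}$-invariant open sets $P_w$ for $w\in\{0,1\}^r$, such that
$$y_r\in\overline{P_w},\qquad g_iP_w\subset U_{w_i}\quad(i\le r).$$
Start with $P_\emptyset=T$, $k_0=1$ and any $y_0$.

Given stage $r$, apply Lemma 3.5 to $k_r$ to obtain $m,\gamma,V$. Then apply Lemma 3.4 to obtain $O$. By minimality there is $g\in G$ with $gy_r\in O$. Let $z\in V\cap\gamma(\mathbb R)gy_r$ be the point given by Lemma 3.4. Put
$$g_{r+1}=g,\quad y_{r+1}=g^{-1}z,\quad k_{r+1}=m,\quad P_{wj}=P_w\cap g^{-1}(V\cap U_j).$$
The sets $P_{wj}$ are $N_m$-invariant, because $N_m$ is normal. By normality of $N_{k_r}$, for every $t$,
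$$g^{-1}\gamma(t)z\in N_{k_r}y_r\subset\overline{P_w}.$$
For small $t\neq0$ of the appropriate sign, this point also lies in the open set $g^{-1}(V\cap U_j)$, and hence in $\overline{P_{wj}}$. Letting $t\to0$ gives $y_{r+1}\in\overline{P_{wj}}$. This completes the recursion.

All the sets $P_w$ are nonempty, so $\{g_r\}$ is an infinite independence set for $(E_0,E_1)$. This is a contradiction. Hence $U_1$, and with it $\pi(E)=\overline{U_1}$, is invariant under some $N_k$. ∎

### Proof of Theorem A, (2)⇒(1)

Let $X\subset A^G$ be a tame almost automorphic extension. Since $A$ is finite, Proposition 3.1 gives one group $N=N_k$ that preserves every $\pi([a])$. It then preserves every set
$$U_a=\{y:\pi^{-1}y\subset[a]\}=T\setminus\bigcup_{b\ne a}\pi([b]).$$
Suppose that $\pi^{-1}y=\{x\}$. Let $\nu\in N$ and $x'\in\pi^{-1}(\nu y)$. For every $g$ we have $g\nu y\in Ngy\subset U_{x_g}$, so $x'_g=x_g$. Thus $x'=x$ and $\nu y=y$. Such points $y$ are dense, so $N$ is trivial. By Lemma 2.1, $\dim T<\infty$. ∎

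### Proof of the Corollary

A minimal subsystem of the subshift is tame and maps onto the given factor. It has an invariant measure, so it is almost automorphic by [G, Corollary 5.4]. Its maximal equicontinuous factor is therefore finite-dimensional. Condition (ii) of Lemma 2.1 passes to factors, because quotients of profinite groups are profinite. This proves the first assertion.

For $G=\mathbb Z$, the eigenvalue group is the dual of the maximal equicontinuous factor, and its rank equals the dimension of that factor. ∎

## 4. The construction

We now prove Theorem B. The case $t=1$, $n=2$ gives (1)⇒(3) in Theorem A, and (3)⇒(2) is trivial. Let $G$ be countable. Until the last subsection, assume that $\dim T<\infty$, and fix $\Phi:T\to\mathbb R^d$ as in Lemma 2.1.

### The singular set

Call $y\in T$ *plain* if every $g\in G$ fixing $y$ fixes a neighbourhood of $y$ pointwise. The points that are not plain form the meagre set $\bigcup_g\partial\,\mathrm{Fix}(g)$. The orbit relation is a countable union of graphs, so it is meagre in $T^2$. The Kuratowski–Mycielski theorem [Ke, Theorem 19.1] therefore gives a Cantor set $C_0$ of plain points that meets each orbit at most once.

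We have $\mu(C_0)=0$. Otherwise we could split $C_0$ into two sets of positive measure, and by ergodicity some orbit would meet both.

Fix $\theta\in C_0$. Choose a nonempty compact set $D\subset C_0\setminus\{\theta\}$ that is countable if $t=1$ and is a Cantor set if $t\ge2$. Put
$$C=D\cup\{\theta\},\qquad A=\{0,\dots,n-1\},\qquad s=\max(t,2).$$

### The colouring

A *cell* at $z\in T$ is an open neighbourhood $Q$ of $z$, together with an open Euclidean ball $\Delta$ centred at $\Phi(z)$, such that
$$\Phi(\partial Q)\cap\overline\Delta=\emptyset,\qquad\mu(\Phi^{-1}\partial\Delta)=0.$$
Arbitrarily small cells exist. Indeed, the fibre of $\Phi$ through $z$ is compact and zero-dimensional, so we can choose a small $Q$ whose boundary misses it. All but countably many sufficiently small radii then work for $\Delta$.

The *core* of the cell is $Q\cap\Phi^{-1}\Delta$. Its closure lies in $Q$, and its boundary is null. To *paint $z$ with $a\in A$* means to choose a cell at $z$ and give its core the colour $a$. Points outside all cores have colour $0$. All cells will have pairwise disjoint closures that miss $C$.

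Fix $r>0$ with $\rho(\theta,D)>2r$.

**Step 1: near $D$.** Fix a countable dense subset of $D$, equal to $D$ if $D$ is countable. List as $(F_i,w_i)_{i\geq1}$ all pairs consisting of a finite subset $F$ of this set and a map $w:F\to\{0,\dots,s-1\}$, each infinitely often.

At stage $i$, choose $h_i\in G$ that moves every point by less than $r/(2i)$, such that $h_iF_i$ misses $C$ and the closures of the earlier cells. This is possible because $C$ is closed and nowhere dense, and those finitely many closures miss $D$. For each $y\in F_i$, paint $h_iy$ with $w_i(y)$, using a cell of diameter less than $r/(2i)$.

**Step 2: near $\theta$.** At stage $k\ge1$, choose an open ball $B_k$ about $\theta$, of radius $r_k<r/k$, that misses the closures of all earlier cells. Take these balls nested. The cells of stage $k$ will lie in $B_k$, so the current colouring $c_k$ is final outside $B_k$. We paint two finite families of points, all distinct and in $B_k\setminus\{\theta\}$.

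(a) The function $c_k$ is locally constant on a dense open set. For each $y$ with $\rho(y,\theta)\ge3r_k$, choose $\xi\in K$ that moves every point by less than $r_k$, such that $c_k$ is constant near $\xi y$. By compactness, we obtain finitely many open sets $Z_l$ covering $\{y:\rho(y,\theta)\ge3r_k\}$, and nonempty open sets $\Omega_l\subset K$, such that
$$\Omega_l\theta\subset B_k,\qquad\Omega_lZ_l\cap B_k=\emptyset,\qquad c_k\text{ is constant on }\Omega_lZ_l.$$
Choose $\xi_l\in\Omega_l$ so that the points $\xi_l\theta$ are distinct and different from $\theta$. Paint $\xi_l\theta$ with a colour different from that of $\Omega_lZ_l$.

(b) By minimality, there are $g_1,\dots,g_k\in G$ and a nonempty open set $O$ such that the sets $g_iO$ are disjoint, lie in $B_k\setminus\{\theta\}$, and avoid the points $\xi_l\theta$. Choose distinct points $y_w\in O$ for $w\in A^k$. Paint $g_iy_w$ with $w_i$.

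The cells of a stage are chosen after all its points have been chosen.

Let $c:T\to A$ be the resulting colouring. The cells form a locally finite family in $T\setminus C$, so $c$ is locally constant outside a closed null set $S$.

Call an open set $V$ *simple* if $c=a\cdot1_\Delta\circ\Phi$ on $V$ for some $a\in A$ and some open ball $\Delta$. Every point outside $C$ has a simple neighbourhood: either it lies in a cell, or $c$ vanishes near it.

### The subshift

The set $R=T\setminus GS$ is invariant and has full measure. Define
$$X=\overline{\{(y,(c(gy))_{g\in G}):y\in R\}}\subset T\times A^G.$$
Write $\pi x$ for the first coordinate of $x$ and $x_g$ for its symbols. If $c$ is constant near $g\pi x$, then $x_g=c(g\pi x)$. Hence the fibres over $R$ are points. Every minimal subset of $X$ maps onto $T$, so it contains these points and equals $X$. Thus $X$ is a regular almost automorphic extension.

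The projection $X\to A^G$ is injective. Indeed, suppose that $\pi x\ne\pi x'$, and choose $\xi\in K$ with $\xi\pi x=\theta$. Then $\xi\pi x'$ lies in some $Z_l$ at some stage of Step 2. The function $c$ is locally constant at $\xi_l\xi\pi x$ and at $\xi_l\xi\pi x'$, with different values. So $x_g\ne x'_g$ for $g\in G$ close to $\xi_l\xi$. We may therefore regard $X$ as a subshift.

Two properties control independence in $X$.

**(P1)** If $gy,g'y\in C$, then $x_g=x_{g'}$ for all $x\in\pi^{-1}y$.

Indeed, $gy=g'y$ and this point is plain, so $g$ and $g'$ agree near $y$.

**(P2)** Let $V_1,\dots,V_k$ be simple, let $g_1,\dots,g_k\in G$, and let $a\ne b$ be symbols. Suppose that for each $w\in\{a,b\}^k$ there is $x\in X$ with $g_i\pi x\in V_i$ and $x_{g_i}=w_i$ for all $i$. Then $k\le d+2$.

To see this, approximate the points $x$ by points over $R$. If $\Delta_i$ is the ball belonging to $V_i$, we find that the balls $g_i^{-1}\Delta_i$ are Boolean independent in $\mathbb R^d$. Now use Dudley's argument [D]. Write these balls as $\{q_i>0\}$, where $q_i$ lies in the span of $1,v_1,\dots,v_d,|v|^2$. If $k>d+2$, there is a relation $\sum\alpha_iq_i=0$ with some $\alpha_i>0$. At a point lying in exactly those balls with $\alpha_i>0$, the sum is positive, a contradiction.

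### IN-tuples

Step 2(b) gives arbitrarily large independence sets for $([0],\dots,[n-1])$. So $\mathrm{IN}(X)\ge n$.

Conversely, let $(x^1,\dots,x^k)$ be an IN-tuple with distinct entries and $k\ge2$, lying over $y$. If $gy\notin C$, then the symbols $x^j_g$ all agree. Otherwise, for a simple neighbourhood $V$ of $gy$ and some $a\neq b$, the sets $[a]\cap\pi^{-1}V$ and $[b]\cap\pi^{-1}V$ would have arbitrarily large independence sets, contrary to (P2).

So, after translating the tuple, we may assume that $y\in C$. By (P1), the entries are then distinguished by their symbols at $e$:
$$y\in C,\qquad x^1_e,\dots,x^k_e\text{ are distinct}. \tag{3}$$
This proves $\mathrm{IN}(X)=n$. It also shows that $k\le s$ if $y\in D$, since only $s$ colours occur near $D$.

### IT-tuples

**Claim.** If $y\in C$ has a closed neighbourhood $W$ with $W\cap C$ countable, then no IT-pair with distinct entries lies over $y$.

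Suppose that one does. By (3), there are $a\neq b$ and an infinite independence set $\{g_i\}$ for $[a]\cap\pi^{-1}W$ and $[b]\cap\pi^{-1}W$. Passing to a subsequence, assume that $g_i\to\xi$ in $K$.

Cover $W$ by countably many closed sets $Z$, each of which is either a single point or a subset of a simple open set. The sets
$$\Sigma_Z=\{w\in\{a,b\}^{\mathbb N}:\text{some }x\in X\text{ has }\xi\pi x\in Z\text{ and }x_{g_i}=w_i\text{ for all }i\}$$
are closed, and by compactness they cover $\{a,b\}^{\mathbb N}$. By Baire's theorem one of them contains a cylinder. After discarding finitely many $g_i$, we may assume that $\Sigma_Z=\{a,b\}^{\mathbb N}$.

If $Z$ lies in a simple open set $V$, then $g_i\xi^{-1}Z\subset V$ for large $i$. This contradicts (P2).

If $Z=\{z\}$, then by (P1) at most one index $i$ has $g_i\xi^{-1}z\in C$. For all other $i$, the point $g_i\xi^{-1}z$ has a simple neighbourhood. This again contradicts (P2), and the claim is proved.

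If $t=1$, then $C$ is countable, so $X$ is tame by (3) and the claim.

If $t\ge2$, the claim applies to $\theta$, which is isolated in $C$. Every IT-tuple with at least two entries, all distinct, can therefore be translated to lie over $D$. Hence $\mathrm{IT}(X)\le t$. Since $D$ is perfect, Step 1 verifies the hypothesis of Lemma 2.2 for the set $D$, the cylinders $[a]$ and the open sets $\operatorname{int}c^{-1}(a)$, for $a<t$. Hence $\mathrm{IT}(X)=t$. This proves part (b).

### The rank

Let $p$ belong to the Ellis semigroup of $X$, that is, to the pointwise closure of $G$ in $X^X$. Let $\varepsilon>0$. Put $X^0=X$. Let $X^{\delta+1}$ be the set of points of $X^\delta$ at which $p|_{X^\delta}$ has oscillation at least $\varepsilon$, and take intersections at limit ordinals. The *$\beta$-rank* of $X$ is the supremum, over $p$ and $\varepsilon$, of the least $\delta$ with $X^\delta=\emptyset$.

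Let $t=1$ and $\alpha<\omega_1$. Choose the countable set $D$ so that its Cantor–Bendixson derivative $D^{(\alpha)}$ is nonempty. Let $w(y)\in\{0,1\}$ be the parity of the Cantor–Bendixson rank of $y\in D$.

In Step 1, take a subsequence along which the $F_i$ increase to $D$ and $w_i=w|_{F_i}$. Let $p$ be a cluster point of the corresponding $h_i$. Then $(px)_e=w(\pi x)$ on $\pi^{-1}D$. Let $\varepsilon$ be the distance between $[0]$ and $[1]$.

We show by induction that $D^{(\delta)}\subset\pi(X^\delta)$. Limit steps follow from compactness. For the successor step, let $y\in D^{(\delta+1)}$. It is a limit of points of rank $\delta$. If its own rank exceeds $\delta+1$, it is also a limit of points of rank $\delta+1$. So there are $y_i\in D^{(\delta)}$ with $y_i\to y$ and $w(y_i)\ne w(y)$. Lifts of the $y_i$ to $X^\delta$ accumulate at a point over $y$, and this point lies in $X^{\delta+1}$.

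Thus $X^\alpha\ne\emptyset$, which proves part (c).

### Infinite-dimensional bases

If $\dim T=\infty$, then $N_1$ acts nontrivially on some $T_k$. This factor is infinite and finite-dimensional. Let $X'\to T_k$ be given by part (b). Let $X\subset T\times X'$ be the closure of the set of pairs $(y,x')$ such that $x'$ is the only point of $X'$ over the image of $y$ in $T_k$. As above, $X$ is a regular almost automorphic extension of $T$.

An IN- or IT-tuple of $X$ has a common $T$-coordinate, so distinct entries have distinct images in $X'$. Conversely, disjoint closed subsets of $X'$ pull back to disjoint closed subsets of $X$ with the same independence sets. So $\mathrm{IN}(X)=n$ and $\mathrm{IT}(X)=t$. This proves part (a), and completes the proofs of Theorems A and B. ∎

## 5. The freeness hypothesis

### Proof of Theorem C(a)

If $G$ is countable, then plain points exist, and the action is locally almost free at them. So we have two cases:

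(i) $T$ is not a Cantor set, and $\theta\in T$ is arbitrary;

(ii) $G$ acts locally almost freely at $\theta$.

We first construct a continuous function $f:T\setminus\{\theta\}\to[0,1]$ with the following property.

$(**)$ For every $k$ there are $\xi_1,\dots,\xi_k\in K$ and points $y_w$, for $w\in\{0,\frac1k,\dots,1\}^k$, with $f(\xi_iy_w)=w_i$.

In case (ii), choose the points $\xi_iy_w$ as in Step 2(b), all distinct and tending to $\theta$ as $k\to\infty$. Then apply Tietze's theorem.

In case (i), we also make $f$ invariant under the stabilizer $H$ of $\theta$ in $K$. Since $T$ is not totally disconnected, $K$ is not profinite, so it has a nontrivial one-parameter subgroup $\gamma$. After conjugating, we may assume that $\gamma$ moves $\theta$. Choose an equivariant map $\Phi$ from $T$ to an orthogonal representation that is nonconstant on $\gamma(\mathbb R)\theta$.

The function $q(y)=|\Phi(y)-\Phi(\theta)|^2$ is $H$-invariant. The function $\tau\mapsto q(\gamma(\tau)\theta)$ is real-analytic, nonnegative, nonconstant and zero at $0$. So it is strictly increasing on some interval $[0,\varepsilon]$. The points $\gamma(\tau)\theta$, for $0\le\tau\le\varepsilon$, therefore lie in different $H$-orbits.

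For each $k$, choose reals $\sigma_i$ and $\tau_w$ whose sums $\sigma_i+\tau_w$ are distinct and lie in $(\frac{\varepsilon}{k+1},\frac\varepsilon k)$. Put $\xi_i=\gamma(\sigma_i)$ and $y_w=\gamma(\tau_w)\theta$. The images of all the points $\xi_iy_w$ are distinct and form a closed discrete subset of the metrizable space $H\backslash(T\setminus\{\theta\})$. Tietze's theorem on this space gives $f$.

In both cases, define
$$X=\overline{\{(y,(f(gy))_{g\in G}):y\notin G\theta\}}\subset T\times[0,1]^G.$$
This set is nonempty because there is a second orbit. We have $x_g=f(g\pi x)$ whenever $g\pi x\ne\theta$. So $X$ is an almost automorphic extension that is one-to-one outside $G\theta$.

Take any finitely many disjoint nondegenerate closed intervals $I_j\subset[0,1]$. Approximating the $\xi_i$ in $(**)$ by elements of $G$ gives arbitrarily large independence sets for the sets $\{x_e\in I_j\}$. Hence $\mathrm{IN}(X)=\infty$.

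Suppose that $X$ is not tame. After translating an IT-pair, we obtain $a<b$ and an infinite independence set $\{g_i\}$ for $\{x_e\le a\}$ and $\{x_e\ge b\}$. By compactness, no subsequence of the functions $x\mapsto x_{g_i}$ converges pointwise.

Pass to a subsequence with $g_i\to\xi$ in $K$, and put $y=\xi^{-1}\theta$. Outside $\pi^{-1}y$ we have $x_{g_i}\to f(\xi\pi x)$. If $g_iy\ne\theta$ for infinitely many $i$, the corresponding functions are constant on $\pi^{-1}y$, so a subsequence converges there too.

Otherwise we may assume that $g_iy=\theta$ for all $i$. In case (i), $f\circ g_i=f\circ g_1$ by $H$-invariance. In case (ii), infinitely many $g_i$ have the same germ at $y$. Either way, infinitely many of the functions coincide on $\pi^{-1}y$.

So a pointwise convergent subsequence always exists, a contradiction. ∎

### Proof of Theorem C(b)

Let $T=(\mathbb Z/2)^{\mathbb N}$, with the ultrametric $\rho(y,z)=2^{-\min\{i:y_i\ne z_i\}}$. Let $G$ be the group of all isometries $g$ such that, for every $y$, the points $gy$ and $y$ differ in finitely many coordinates. It contains the translations by finitely supported vectors. Its orbits are the tail classes, which are countable and dense.

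Let $\pi:X\to T$ be a non-null almost automorphic extension. We show that $X$ is not tame. Choose an IN-pair of distinct points, lying over some $\theta$, and disjoint closed neighbourhoods $E_0,E_1$ of these points. Put
$$U_j=\{y:\pi^{-1}y\subset\operatorname{int}E_j\},\qquad S_m=\{y:\rho(y,\theta)=2^{-m}\}.$$
All these sets are open. Let $M$ be the set of $m$ for which $S_m$ meets both $U_0$ and $U_1$.

**The set $M$ is infinite.** Suppose not. Then there are a ball $V$ about $\theta$ and a function $\chi:[0,1]\to\{0,1\}$ such that $\chi(\rho(y,\theta))=j$ for all $y\in V\cap U_j$.

Let $\{g_1,\dots,g_k\}$ be an independence set for the two open sets $\operatorname{int}E_j\cap\pi^{-1}V$, and put $\theta_i=g_i^{-1}\theta$. The points witnessing independence can be chosen in one-point fibres. So for every $w\in\{0,1\}^k$ there is $y\in T$ with $g_iy\in V\cap U_{w_i}$ for all $i$. This gives
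$$w_i=\chi(\rho(y,\theta_i))\qquad(i\le k).$$
If $\theta_l$ is nearest to $y$ among the $\theta_i$, the ultrametric inequality gives
$$\rho(y,\theta_i)=\max\{\rho(y,\theta_l),\rho(\theta_l,\theta_i)\}.$$
So $w$ is determined by three pieces of data:

- the index $l$;
- the set $\{i:\rho(\theta_l,\theta_i)\le\rho(y,\theta_l)\}$, which has at most $k$ possible values for each $l$;
- the bit $\chi(\rho(y,\theta_l))$.

Hence $2^k\le2k^2$. This is impossible, because $k$ can be arbitrarily large.

**An infinite independence set.** For $m\in M$, choose $y^m\in S_m\cap U_0$ and a finitely supported vector $v^m$ with $y^m+v^m\in S_m\cap U_1$. Translation by $v^m$ preserves $S_m$.

For $I\subset M$, let $g_I$ add $v^m$ on $S_m$ for each $m\in I$, and fix all other points. The distance between points of different spheres about $\theta$ depends only on the spheres. So $g_I$ is an isometry, and it belongs to $G$. Moreover, $g_Iy^m\in U_1$ if $m\in I$, and $g_Iy^m\in U_0$ if $m\in M\setminus I$.

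Since $M$ is infinite, it has a Boolean independent sequence of subsets $I_1,I_2,\dots$. The elements $g_{I_i}$ form an infinite independence set for $(E_0,E_1)$. Thus $X$ is not tame. ∎
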